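# Impact without collision for general mechanisms and contact laws, and the outcome of dynamic jam

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rigid limit of a mechanism with one compliant contact and Coulomb friction. We prove that the inconsistent Painlevé paradox leads to a unique impact without collision (IWC), in two and three dimensions and for every continuous monotone contact law, including that of Hertz. We determine the outgoing velocity and bound the duration. We then treat motions that reach the paradox by slipping. In three dimensions, a nondegenerate arrival produces the same impact. In two dimensions, for a linear spring and dashpot, we prove that a nonresonant dynamic jam which is not a canard produces an impact that lasts until the slip stops, whatever the mechanism.

## 1 Introduction

For a rigid body slipping on a rough surface, Coulomb's law and impenetrability may allow no motion (the *inconsistent* case) or several (the *indeterminate* case). These are the Painlevé paradoxes [16]; see [4] for a review. The usual escape from inconsistency is a velocity jump at zero approach speed, an *impact without collision* (IWC). The jump can be parametrized by the normal impulse, following Darboux and Keller [7, 12], but rigid body theory does not say where it ends.

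One can instead give the contact a stiffness of order $\epsilon^{-2}$ and let $\epsilon\to0$. Planar impact laws were related to compliant models in [14], and Zhao *et al.* [18] studied IWC for an undamped spring. Hogan and Kristiansen [10] gave the first rigorous analysis with damping. They considered a planar body with a linear spring and dashpot, started strictly inside the paradoxical region. They proved that it compresses, sticks and lifts off in a time $\mathcal O(\epsilon\ln\epsilon^{-1})$, and they computed its outgoing velocity. Their proof uses a hyperbolic saddle at zero penetration, and they remark that it extends qualitatively to laws with the same linearization. There is no such saddle for Hertzian contact. Nor is there one on the boundary of the paradoxical region, which is where a slipping body arrives.

In the plane, slip can reach that boundary only where the free normal acceleration also vanishes [9]. This event is called *dynamic jam*. Kristiansen and Hogan [13] proved that the compliant rod has a canard there, which separates orbits that lift off from orbits that stick. Nordmark, Várkonyi and Champneys [15] treated general planar mechanisms by matched asymptotics, with a slightly different compliance. They found that an impact begins, and noted that it might end either in stick or in slip, depending on the mechanism.

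In three dimensions the paradox was studied in [17], and slip can enter the inconsistent region directly [4, 5]. Cheesman, Hogan and Kristiansen [6] resolved this entry for the rod by regularization and blowup, and showed that it is governed by the first Painlevé equation.

In this paper we extend the main theorem of [10] to every mechanism with one contact, in two or three dimensions, and to every monotone contact law. We also allow the initial state to lie on the boundary at which spatial motions arrive. Monotonicity takes the place of hyperbolicity in the proof. We then determine the outcome of planar dynamic jam for the linear law: in the rigid limit, the impact ends in stick.

Section 2 sets out the problem and Section 3 states three theorems. They are proved in Sections 4, 5 and 6. Section 7 discusses explicit cases and Section 8 concludes.

## 2 The Painlevé problem for a general mechanism

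Let $\theta\in\mathbb R^n$ be the configuration, $\phi=\dot\theta$, $\xi=(\theta,\phi)$, and let $M(\theta)$ be the positive definite mass matrix. The gap at the contact is $y(\theta)$, and $N=\nabla y$. The normal velocity is $w=N\cdot\phi$. The slip velocity is $v=J(\theta)^T\phi\in\mathbb R^d$, with $d=1$ in the plane and $d=2$ in space. All coefficients are $C^\infty$, and $(J,N)$ has rank $d+1$.

With normal force $F\ge0$ and friction coefficient $\mu>0$, the equations of motion are
$$\dot\theta=\phi,\qquad \dot\phi=g(\xi)+c(\theta,s)F,\qquad c=M^{-1}(N-\mu Js),\qquad s\in\operatorname{Sgn}v. \tag{1}$$
Here $\operatorname{Sgn}v=\{v/|v|\}$ for $v\neq0$, and $\operatorname{Sgn}0$ is the closed unit ball. The matrix
$$\mathcal W=(J,N)^TM^{-1}(J,N)=\begin{pmatrix}A&B\\B^T&C\end{pmatrix}$$
is positive definite, so $S:=C-B\cdot A^{-1}B>0$. From (1),
$$\dot v=a(\xi)+(B-\mu As)F,\qquad \dot w=b(\xi)+pF,\qquad p=C-\mu B\cdot s. \tag{2}$$
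For $d=1$ and $s=\pm1$, the coefficients $p$ and $B-\mu As$ are the $p_\pm$ and $q_\pm$ of [10]. Where $v\ne0$, $p$ is a smooth function of $\xi$, and we define smooth functions $\alpha,\chi,\sigma,\gamma$ of $\xi$ by
$$\dot p=-\alpha+\chi F,\qquad \dot b=\sigma+\gamma F. \tag{3}$$
The term $\chi F$ comes from the turning of the slip direction, so $\chi=0$ when $d=1$.

Subscripts $0$ and $*$ on a coefficient denote its value at states $\xi_0$ and $\xi_*$. The letters $K$ and $c_0$ denote large and small positive constants, independent of $\epsilon$, which may change from line to line.

### 2.1 Constraint-based method

A *rigid slipping motion* is a solution of (1) with $y=w=0$, $v\ne0$, $p>0$, $b<0$ and $F=-b/p$. States with $p<0$ are inconsistent if $b<0$ and indeterminate if $b>0$.

Fix $\xi_0$ with $y=w=0$ and $v_0\ne0$, and freeze $\theta=\theta_0$. The Darboux–Keller path, parametrized by the normal impulse $P\ge0$, is
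$$\frac{dU}{dP}=B-\mu As,\quad s\in\operatorname{Sgn}U,\quad U(0)=v_0,\qquad W(P)=\int_0^Pp,\qquad \Phi(P)=\phi_0+\int_0^Pc. \tag{4}$$
It gives the slip, normal and generalized velocities during an impact. The map $A\operatorname{Sgn}$ is maximal monotone for the inner product defined by $A^{-1}$. Hence $U$ exists and is unique [3], and it determines $s$ almost everywhere.

### 2.2 Compliance-based method

Put $z=-y/\epsilon$ and $V=-w$. We take
$$F=\epsilon^{-1}H(z,V)\quad(z>0),\qquad F=0\quad(z\le0), \tag{5}$$
under the following assumption.

**(H)** The function $H:[0,\infty)\times\mathbb R\to[0,\infty)$ is continuous and nondecreasing in each argument, $H(0,0)=0$, and $H(z,0)>0$ for $z>0$.

Examples, with $\delta\ge0$, are the linear law $(z+\delta V)_+$ of [10], the Hunt–Crossley laws $z^r(1+\delta V)_+$ [11], and the viscoelastic Hertz law $z^{1/2}(z+\delta V)_+$. Solutions of (1), (5) are understood in the sense of Filippov [8]. Our results hold for every solution, so uniqueness is not needed.

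Write $P(t)=\int_0^tF$. Let $\Psi(z)=\int_0^zH(\zeta,0)\,d\zeta$ for $z\ge0$, and $\Psi=0$ for $z<0$. Monotonicity in $V$ gives
$$\frac{d}{dt}\Psi(z)\le VF. \tag{6}$$

## 3 Main Results

We consider states $\xi_0$ with
$$y=w=0,\qquad v_0\ne0,\qquad\text{and either}\quad p_0<0\quad\text{or}\quad p_0=0,\ \chi_0<0. \tag{7}$$
We show in Lemma 2 that the planar system
$$z'=-W(P),\qquad P'=H(z,-W(P)) \tag{8}$$
has exactly one orbit in $\{z>0,\ P>0\}$ that issues from the origin. It returns to $z=0$ at an impulse $P_e$, and $W(P_e)>0$. This defines the impact law.

**Theorem 1.** *Assume* (H) *and* (7). *Let $\xi_\epsilon$ be solutions of* (1), (5) *with $\xi_\epsilon(0)\to\xi_0$ and $y(0)\ge-o(\epsilon)$.*

*(a) If $b_0<0$, there are times $t_\epsilon\to0$ at which $y=0$ and*
$$\xi_\epsilon(t_\epsilon)\to(\theta_0,\Phi(P_e)),\qquad w(t_\epsilon)\to W(P_e)>0. \tag{9}$$
*On $[0,t_\epsilon]$ we have $\phi=\Phi(P(t))+o(1)$ and $F=\mathcal O(\epsilon^{-1})$. The limiting jump strictly decreases the kinetic energy.*

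*(b) For any value of $b_0$, the same conclusions hold if $\liminf P(h_\epsilon)>0$ for some times $h_\epsilon\to0$. Thus no partial impact is possible.*

*(c) If $p_0<0$, $b_0<0$, $y(0)=0$ and $w(0)=\mathcal O(\epsilon)$, then*
$$t_\epsilon\le K\epsilon\int_0^1\frac{dz}{\sqrt{\epsilon z+\Psi(z)}}. \tag{10}$$
*This order is attained by the linear law, for which $t_\epsilon\asymp\epsilon\ln\epsilon^{-1}$, and by the Hunt–Crossley laws with $r>1$, for which $t_\epsilon\asymp\epsilon^{(r+1)/(2r)}$.*

In the next two theorems, $\xi(t)$, $0\le t<t_*$, is a rigid slipping motion that tends to a state $\xi_*$ with $p_*=0$ and $v_*\ne0$ as $t\to t_*$.

**Theorem 2.** *Let $d=2$, and assume* (H), *$b_*\ne0$ and $\chi_*\ne0$. Let $\xi_\epsilon(0)\to\xi(0)$ with $y(0)\ge-o(\epsilon)$. Then $\xi_\epsilon\to\xi$ locally uniformly on $[0,t_*)$. Moreover $\xi_*$ satisfies* (7), *and* (9) *holds with $\xi_0=\xi_*$ at times $t_\epsilon\to t_*$.*

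In the plane we may assume $v>0$. If $p\le0$, then $B>0$ and $B^2<AC\le\mu AB$, so $0<B<\mu A$. The impulse that stops the slip at $\xi_*$, and the resulting velocity, are
$$P_s=\frac{v_*}{\mu A_*-B_*},\qquad \phi^+=\phi_*+c(\theta_*,1)P_s .$$
At $(\theta_*,\phi^+)$ we have $v=w=0$.

**Theorem 3.** *Let $d=1$ and $H=(z+\delta V)_+$ with $\delta>0$. Suppose that $\alpha_*>0$ and that $\varrho=\gamma_*/\alpha_*$ is positive and not an integer. Put $k=\lfloor\varrho\rfloor$, and suppose that $\sigma_*\neq0$ if $k\ge1$. Suppose that the $k$th time derivative of the rigid force $-b/p$ is unbounded on $[0,t_*)$.*

*Let $\xi_\epsilon(0)\to\xi(0)$ with $y(0)=\mathcal O(\epsilon^2)$ and $w(0)=\mathcal O(\epsilon)$. Then $\xi_\epsilon\to\xi$ locally uniformly on $[0,t_*)$, and for $t>t_*$ close to $t_*$,*
$$\limsup_{\epsilon\to0}|\xi_\epsilon(t)-(\theta_*,\phi^+)|\le K(t-t_*). \tag{11}$$

**Remark 1.** The range $\varrho<1$, where the rigid force diverges, is Cases I and II of [15]. It includes the classical rod above the Génot–Brogliato value of $\mu$, where (11) agrees with [13]. The range $\varrho>1$ is Case III. The unboundedness hypothesis excludes the canard. For example, if $\alpha,\gamma,\sigma$ are constant, the rigid force is $\sigma/(\alpha-\gamma)+\Gamma p^{\varrho-1}$, and the hypothesis says that $\Gamma\ne0$.

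## 4 Proof of Theorem 1: IWC in the inconsistent case

We first show that the impact has one compression phase and one restitution phase. We then construct the impact law, and finally prove convergence to it.

### 4.1 The impulse path

The rotation of the slip direction, and the ray along which slip resumes, are familiar from spatial impact theory [1, 2]. What we need here is that the direction cannot re-enter the paradoxical region.

**Lemma 1.** *Under* (7) *there is $P_1>0$ such that $W$ is strictly decreasing on $[0,P_1]$ and strictly increasing to $+\infty$ on $[P_1,\infty)$. In particular $W$ has exactly one positive zero $P_c$.*

*Proof.* Put $\beta=A^{-1}B$. Eliminating $s$ from (4) gives
$$W=SP+\beta\cdot(U-v_0). \tag{12}$$

While $U\ne0$, the direction $s=U/|U|$ satisfies $|U|\,ds/dP=\nabla\psi(s)$. Here $\psi(s)=B\cdot s-\frac\mu2s\cdot As$, and the gradient is taken on the unit sphere. So $s$ is constant, or else $d=2$ and $s$ turns strictly monotonically with $\psi$ increasing.

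By (7), $p<0$ for small $P>0$. For $d=2$ the set $\{p\le0\}$ is an arc contained in $\{B\cdot s>0\}$. To leave this arc and return, $s$ would have to cross the whole complementary arc, which contains $-s_0$. This is impossible because $\psi(-s_0)=\psi(s_0)-2B\cdot s_0<\psi(s_0)$. Thus, while $U\ne0$, $p$ changes sign at most once and vanishes at most once for $P>0$.

Suppose that $U$ reaches $0$ at $P=P_0$. Let $e$ minimize $\frac12e\cdot A^{-1}e+\mu|e|-\beta\cdot e$, so that $e\in B-\mu A\operatorname{Sgn}e$. By uniqueness, $U=(P-P_0)e$ from then on. Since $\beta\cdot e=e\cdot A^{-1}e+\mu|e|\ge0$, (12) gives $dW/dP\ge S$.

Suppose instead that $U$ never vanishes. The function $\mu|U|-\beta\cdot U$ has derivative $-U_P\cdot A^{-1}U_P\le0$, where $U_P=dU/dP$. So (12) gives $W\ge SP-\mu|v_0|$. In both cases $W\to\infty$. ∎

### 4.2 The impact law

Put $\omega(\eta)=\Psi^{-1}\big(\int_0^\eta|W|\big)$, which tends to $0$ with $\eta$.

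**Lemma 2.** *There is exactly one orbit of* (8) *in $\{z>0,\ P>0\}$ issuing from the origin. It meets $z=0$ transversally at some $P_e>P_c$. Every solution starting at $P=\eta\in(0,P_c)$ with $0\le z\le\omega(\eta)$ returns transversally to $z=0$ in finite time, at an impulse that tends to $P_e$ uniformly as $\eta\to0$.*

*Proof.* As in (6), $d\Psi(z)\le-W\,dP$ along solutions of (8), so $z$ is bounded above. While $0<P<P_c$, $z$ increases and $P'\ge H(z,0)$. Hence $P$ reaches $P_c$ in finite time, at a depth $z_c>0$.

This part of an orbit solves $dz/dP=-W/H(z,-W)$, whose right-hand side is nonincreasing in $z$. The distance $|z_1(P)-z_2(P)|$ between two orbits is therefore nonincreasing. The orbit from $(z,P)=(0,\eta')$ has $z\le\omega(\eta)$ at $P=\eta>\eta'$. So these orbits converge as $\eta'\to0$, and the limit is the unique orbit issuing from the origin. For the solutions in the last assertion, $z_c$ is within $\omega(\eta)$ of its value on this orbit.

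At $(z_c,P_c)$ we have $P'>0$. Afterwards $W$ is positive and nondecreasing, so $z$ reaches $0$ transversally in finite time. With $\zeta=-z$, this part of the orbit solves $dP/d\zeta=H(-\zeta,-W(P))/W(P)$. By (H) and Lemma 1, the right-hand side is nonincreasing in $P>P_c$. Hence the orbit is determined by $z_c$. Uniqueness, the Arzelà–Ascoli theorem and transversality show that its endpoint depends continuously on $z_c$. ∎

### 4.3 Onset of the impact

**Lemma 3.** *If $b_0<0$, then $\liminf P(h_\epsilon)>0$ for some $h_\epsilon\to0$.*

*Proof.* Choose $\eta$ and $h_0$ small. While $t\le h_0$ and $P\le\eta$, the state stays in a ball on which $v\ne0$, $b\le b_0/2$, and either $p<0$ or $\chi<0$. By (3), $p\le o(1)+Kt$ in both cases. Decrease $\eta$ so that $K\eta\le|b_0|/4$.

Suppose that $P(h)\le\eta$ for a fixed $h\in(0,h_0]$ along a sequence $\epsilon\to0$. Then (2) gives $w\le o(1)+b_0t/4$ on $[0,h]$. Hence $y(h)\le o(1)+b_0h^2/8$, and $z(h)\to\infty$. But (6) gives $\Psi(z(h))\le o(1)+\eta\sup|w|$, a contradiction. So $P(h)>\eta$ for each fixed $h$ and all small $\epsilon$. ∎

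Part (a) therefore follows from part (b).

### 4.4 Compression and restitution

Let $P(h_\epsilon)\ge\eta_0$, where $0<\eta_0<P_c$. Consider the interval on which $t\le h_\epsilon+\sqrt\epsilon$ and $P\le P_e+1$. On it, $\phi$ is bounded and $\theta=\theta_0+o(1)$. Hence
$$\dot v=(B_0-\mu A_0s)F+e_1(t),\qquad \int|e_1|\,dt=o(1).$$
The function $U(P(t))$ solves the same equation with $e_1=0$ and its own direction $\tilde s$. Monotonicity of $\operatorname{Sgn}$, used in the norm defined by $A_0^{-1}$, gives $v=U(P)+o(1)$. Subtracting the two equations then gives $\int(s-\tilde s)F\,dt=o(1)$. Consequently
$$\phi=\Phi(P)+o(1),\qquad w=W(P)+o(1).$$

Fix a small $\eta<\eta_0$ and let $t_\eta$ be the first time at which $P=\eta$. Then $z(t_\eta)\ge0$, because $P$ is constant while $z<0$. By (6), $z(t_\eta)\le\omega(\eta)+o(1)$. In the time $\tau=(t-t_\eta)/\epsilon$, and until $z$ returns to zero,
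$$z'=-W(P)+o(1),\qquad P'=H(z,-W(P)+o(1)).$$
By the Arzelà–Ascoli theorem, subsequences converge to solutions described in Lemma 2. These return transversally, so $z$ returns to zero after a bounded $\tau$-time.

The return time $t_\epsilon$ does not depend on $\eta$, since $z$ increases while $\eta\le P\le\eta_0$. Letting $\eta\to0$ gives $P(t_\epsilon)\to P_e$, which proves (9). Since $z$ and $V$ are bounded above, $F=\mathcal O(\epsilon^{-1})$.

The change of kinetic energy along (4) is $\int_0^{P_e}(W-\mu|U|)\,dP$. It is negative, because $d\Psi\le-W\,dP$ gives $\int_0^{P_e}W\,dP\le0$.

### 4.5 Duration

If $w(0)>0$, the contact point returns to $y=0$ in a time $\mathcal O(\epsilon)$. So we may assume $0\le V(0)=\mathcal O(\epsilon)$. For small $\eta$ and $P\le\eta$, in the time $t/\epsilon$,
$$c_0(\epsilon+H(z,V))\le V'\le K(\epsilon+H(z,V)).$$
Thus $V^2\ge c_0(\epsilon z+\Psi(z))$, and $z\le1$ on this interval. Integration bounds $t_\eta$ by the right-hand side of (10). Section 4.4 gives $t_\epsilon-t_\eta=\mathcal O(\epsilon)$, so (10) follows. Evaluating the integral gives the stated upper bounds.

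For the lower bounds, note that $V(t_\eta)\to-W(\eta)>0$. For the linear law, $\epsilon+z+V$ grows at most exponentially, so $t_\eta\ge c_0\epsilon\ln\epsilon^{-1}$. For the Hunt–Crossley law, $V^2\le K(\epsilon^2+\epsilon z+z^{r+1})$. So $z$ must pass $\epsilon^{1/r}$, and until then $V\le K\epsilon^{(r+1)/(2r)}$. This gives $t_\eta\ge c_0\epsilon^{(r+1)/(2r)}$. ∎

## 5 Proof of Theorem 2: arrival from slip in three dimensions

The following lemma holds for $d=1,2$.

**Lemma 4.** *Assume* (H). *Let $\xi$ be a rigid slipping motion on $[0,t_1]$, and let $\xi_\epsilon(0)\to\xi(0)$ with $y(0)\ge-o(\epsilon)$. Then $\xi_\epsilon\to\xi$ and $\Psi(z)\to0$ uniformly on $[0,t_1]$.*

*Proof.* We work until $\xi_\epsilon$ leaves a compact neighbourhood of the rigid orbit on which $p,-b,|v|\ge c_0$. Integrating $\dot w=b+pF$ shows that $P\le K$.

Put $E=\frac12w^2+p\Psi(z)-by$. By (3) and (6),
$$\dot E\le\dot p\,\Psi-\dot b\,y\le K(1+F)(\Psi+|y|).$$
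Since $\Psi(z)\ge H(1,0)(z-1)$, we have $y\ge-K\epsilon(1+\Psi)$. Hence $E+K\epsilon\ge c_0(w^2+\Psi+|y|)$ for small $\epsilon$. Gronwall's inequality shows that $w$, $y$ and $\Psi$ tend to zero uniformly.

Write (1) as $\dot\xi_\epsilon=X+YF$ and eliminate $F$:
$$\dot\xi_\epsilon=X-\frac bpY+\frac Yp\,\dot w .$$
The total variation of $Y/p$ along the solution is at most $K(t+P)$. Integration by parts shows that the last term has integral $o(1)$. The remaining terms form the rigid vector field. A second use of Gronwall's inequality gives $\xi_\epsilon\to\xi$, and in particular the neighbourhood is never left. ∎

Under the hypotheses of Theorem 2 we have $b_*<0$, so the rigid force tends to $+\infty$. Since $p$ tends to zero from above, (3) forces $\chi_*<0$. Thus $\xi_*$ satisfies (7). By Lemma 4 we can let $t_1(\epsilon)\uparrow t_*$ so slowly that $\xi_\epsilon(t_1(\epsilon))\to\xi_*$ and $\Psi(z(t_1(\epsilon)))\to0$. Now apply Theorem 1(a) from time $t_1(\epsilon)$. ∎

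## 6 Proof of Theorem 3: dynamic jam in the plane

Convergence on $[0,t_*)$ is Lemma 4. The rest of the proof has three phases. A Lyapunov function carries the $k$th derivative of the force through $p=0$. The growth of that derivative is then passed down to the force itself. Finally, the impact is shown to be too fast for $p$ to become positive again.

### 6.1 Differentiated equations

While $y<0$, $F>0$ and $v>0$, the solution is smooth and
$$\epsilon^2F=-y+\epsilon\delta V,\qquad \dot V=-b-pF. \tag{13}$$
The first equation reads $-y-\epsilon\delta\dot y=\epsilon^2F$, so $y$ stays negative as long as $F>0$.

Put $x_j=(\xi,F,\dots,F^{(j-1)})$, with $x_0=\xi$, and $\kappa_j=(j+1)\alpha-\gamma$. Define $\sigma^{[0]}=\sigma$ and $\sigma^{[j+1]}=\dot\sigma^{[j]}-\dot\kappa_jF^{(j)}$. By induction, $\sigma^{[j]}$ is a smooth function of $x_j$. For a sign $\iota=\pm1$ put
$$D_j=\iota F^{(j)},\qquad V_j=\iota V^{(j)},\qquad R_j=\dot V_j,\qquad f_j=\kappa_jD_j-\iota\sigma^{[j]} .$$
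Differentiating (13) and using (3) gives the *level $j$* equations
$$\epsilon^2\dot D_j=V_j+\epsilon\delta R_j,\qquad \dot V_j=R_j,\qquad \dot R_j=f_j-p\dot D_j . \tag{14}$$

The rigid motion has $V\equiv0$, so it satisfies $p\dot D_j=f_j$. Also $\int^{t_*}dt/p=\infty$. For $j<k$ we have $\kappa_j<0$ at $\xi_*$, so each rigid $F^{(j)}$, in turn, converges to the limit of $\sigma^{[j]}/\kappa_j$. Hence $x_k$ has a limit $x_*$. If $k\ge1$, the limiting force is $\sigma_*/(\alpha_*-\gamma_*)$. It is nonzero, hence positive, and so $\sigma_*<0$.

At $\xi_*$ we have $0<\kappa_k<\alpha$. The unbounded function $F^{(k)}$ therefore tends to $\pm\infty$, and we choose $\iota$ so that $D_k\to+\infty$. Then $\frac{d}{dt}\ln(pD_k)=-(\alpha-\kappa_k+o(1))/p$, so $pD_k\to0$. In all cases $b_*=0$.

We use the inner scale $\epsilon^{2/3}$ found in [13, 15]:
$$\tau=\epsilon^{-2/3}t,\quad \hat p=\epsilon^{-2/3}p,\quad \hat D_j=\epsilon^{2/3}D_j,\quad \hat f_j=\epsilon^{2/3}f_j,\quad \hat V_j=\epsilon^{-2/3}V_j .$$
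At each level, with primes denoting $d/d\tau$,
$$\hat D'=\hat V+\epsilon^{1/3}\delta R,\qquad \hat V'=R,\qquad R'=\hat f-\hat p\hat D',\qquad \hat p'=-\alpha. \tag{15}$$

Suppose that $\hat V>0$ and $\hat V''\ge\nu^2\hat V$ for $\tau\ge\tau_a$, where $\nu>0$, and that $R(\tau_a)\ge0$. Then $\hat V/\cosh\nu(\tau-\tau_a)$ is nondecreasing, so $\int_{\tau_a}^\tau\hat V\le\hat V(\tau)/\nu$. Hence
$$\hat D(\tau)\le\hat D(\tau_a)+(\nu^{-1}+\epsilon^{1/3}\delta)\hat V(\tau). \tag{16}$$

**Lemma 5.** *Let $\Lambda\ge1$ and $K_1>0$. At some level, suppose that $\hat f\ge-K_1\hat D$ and $\hat p\le-K_1-16\Lambda^2$ on an interval. Suppose that $R\ge0$ and $\hat V\ge2\Lambda\hat D>0$ at its initial time $\tau_a$. Then, for small $\epsilon$, $R\ge0$ and $\hat D'\ge\hat V\ge\Lambda\hat D$ throughout. In particular*
$$D\ge D(\tau_a)e^{\tau-\tau_a},\qquad \hat D\ge\int_{\tau_a}^\tau\hat D\,d\tau=\int D\,dt. \tag{17}$$

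*Proof.* While $R\ge0$ and $\hat V\ge\Lambda\hat D$, (15) gives $\hat V''\ge16\Lambda^2\hat V$. So $R$ and $\hat V$ increase, and (16) gives
$$\hat D\le\Big(\frac1{2\Lambda}+\frac1{4\Lambda}+\epsilon^{1/3}\delta\Big)\hat V<\frac{\hat V}\Lambda .$$
Neither inequality can therefore fail. ∎

### 6.2 Approach to the jam

Fix $t_1<t_*$. It suffices to argue along subsequences. In the variables $Y=y/\epsilon^2$ and $t/\epsilon$, the solution converges on bounded intervals to a solution of
$$Y''=b_0+p_0H(-Y,-Y')\mathbf 1_{Y<0},$$
where $\xi_0=\xi(0)$. The function $\frac12Y'^2+p_0\Psi(-Y)-b_0Y$ is proper and nonincreasing, and it decreases strictly when $Y<0$ and $Y'\neq0$. No solution stays in $Y\ge0$, since $b_0<0$. By the invariance principle, $(Y,Y')\to(b_0/p_0,0)$.

Put $u_j=(V_j/\epsilon,R_j)$. We have shown that $u_0$ is as small as we please at some time $\mathcal O(\epsilon)$. By (14),
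$$\epsilon\dot u_j=\begin{pmatrix}0&1\\-p&-\delta p\end{pmatrix}u_j+\epsilon\begin{pmatrix}0\\f_j\end{pmatrix}.$$
On $[0,t_1]$ this matrix is uniformly Hurwitz and has bounded time derivative. Its evolution operator is therefore bounded by $Ke^{-c_0(t-t')/\epsilon}$.

While $u_0$ is small, $F=-(b+\dot V)/p$ stays in a compact subset of $(0,\infty)$, so $f_0$ is bounded. Hence $u_0$ stays small, and $u_0=\mathcal O(\epsilon)$ after a transient of length $o(1)$. Then $\dot F$, $f_1$ and $u_1=\dot u_0$ are bounded, and the argument repeats.

On $[t_1/2,t_1]$ we thus obtain $V^{(j)}=\mathcal O(\epsilon^2)$ and $F^{(j)}=\mathcal O(1)$ for every $j$. Since $F$ converges to the rigid force, so do its derivatives, by interpolation. In particular, at $t_1$,
$$V_k=\epsilon^2(f_k/p+o(1)),\qquad R_k=\mathcal O(\epsilon^2). \tag{18}$$

### 6.3 Passage through $p=0$

Fix a small ball $\mathcal N$ about $x_*$ on which $v$, $\alpha$, $\kappa_k$ and $\alpha-\kappa_k$ are at least $c_0$. If $k\ge1$, require also $F\ge c_0$ and $\sigma\le-c_0$.

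**Lemma 6.** *There is $T_0$ with the following property. Let $T\ge T_0$ and let $\eta>0$ be small. If $t_1$ is close enough to $t_*$ and $\epsilon$ is small, then the solution reaches $\hat p=-T$ at a time $t_2$. On $[t_1,t_2]$ it stays in contact, with $|x_k-x_*|\le\eta$ and $D_k\ge1$. At $t_2$ we have $R_k\ge0$ and $\hat V_k\ge2\cdot4^k\hat D_k$.*

*Proof.* We drop the index $k$. Choose $D_{\min}\ge1$ so that, for $x\in\mathcal N$ and $D\ge D_{\min}$,
$$c_0D\le f\le KD,\qquad \alpha D-f\ge c_0D .$$
There $|\dot x|\le KD$, and hence $\hat f'=\kappa\hat D'+\mathcal O(\hat D^2)$.

Put $Q=\int_{t_1}^tD\,dt$. We work until $\hat p=-T$ or $Q=\eta'$, where $\eta'\ll\eta$. Since $\dot p\le-c_0$, this takes a time at most $Kp(t_1)+o(1)$. So $|x-x_*|\le\eta$ provided that $D\ge D_{\min}$ and $t_1$ is close to $t_*$.

*Step 1: $D$ increases.* Define
$$G=\hat f\hat V-\tfrac12R^2-\tfrac12\max(\hat p,0)\hat V^2 .$$
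By (18), as $\epsilon\to0$ the ratio $G/\hat D^3$ at $t_1$ tends to $(f/D)^2/(2pD)$, evaluated on the rigid motion. This is arbitrarily large when $t_1$ is close to $t_*$.

Consider the interval on which $G\ge\hat D^3$, $D\ge D_{\min}$, and either $p>0$ or $R<0$. There $\hat V\ge\hat D^2/K$ and $R^2\le2\hat f\hat V$. It follows that $\epsilon^{1/3}\delta|R|\le KD^{-1/2}\hat V$. After increasing $D_{\min}$, we get
$$\tfrac12\hat V\le\hat D'\le\tfrac32\hat V,$$
so $D$ increases. From (15),
$$G'=\begin{cases}\hat f'\hat V+\frac12\alpha\hat V^2+\epsilon^{1/3}\delta\hat pR^2,&p>0,\\ \hat f'\hat V+\hat pR\hat D',&p<0.\end{cases}$$
In both cases $G'\ge\hat f'\hat V\ge c_0\hat D'^2-K\hat D^2\hat D'$.

Write $\hat D_a$ and $G_a$ for the values at $t_1$. The Cauchy–Schwarz inequality gives
$$\tfrac49(\hat D^{3/2}-\hat D_a^{3/2})^2=\Big(\int\hat D^{1/2}\hat D'\Big)^2\le Q\int\hat D'^2 .$$
Therefore
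$$G\ge G_a+\frac{c_0}{\eta'}(\hat D^{3/2}-\hat D_a^{3/2})^2-K\hat D^3\ge2\hat D^3,$$
provided that $\eta'$ is small and $G_a/\hat D_a^3$ is large.

So these estimates persist until $p\le0$ and $R\ge0$ hold together. From then on, $R'=\hat f+|\hat p|\hat D'>0$ preserves $R\ge0$ and $\hat D'\ge\hat V>0$. Thus $D$ increases throughout, and $F>0$.

*Step 2: $Q$ stays small.* The function $m=R+\hat p\hat D$ satisfies $m'=\hat f-\alpha\hat D\le-c_0\hat D$. Its initial value $m_a=pD+o(1)$ is arbitrarily small when $t_1$ is close to $t_*$.

For $\hat p>0$, the inequality $G>0$ gives $\hat V\le2\hat f/\hat p$ and $R^2\le\hat f^2/\hat p$. Hence there is a constant $T_1$ such that $|R|\le\hat p\hat D/2$ whenever $\hat p\ge T_1$. In that range,
$$0<\tfrac12\hat p\hat D\le m\le m_a-c_0Q .$$
So $\hat p=T_1$ is reached with $Q+\hat D+\hat V+|R|\le Km_a$.

The range $-T\le\hat p\le T_1$ is crossed in bounded $\tau$-time. Gronwall's inequality in (15) gives $Q\le K_Tm_a<\eta'$, with $K_T$ depending on $T$. Thus $\hat p=-T$ is reached first.

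*Step 3: the final inequalities.* Shift $\tau$ so that $p=0$ at $\tau=0$. If $R<0$ on $[0,1]$, then $\hat V$ decreases there, so $\hat D(1)\ge\hat V(1)/2$. Then $R^2\le2\hat f\hat V$ gives $|R(1)|\le K\hat D(1)$. Since $R'\ge c_0\hat D(1)$ afterwards, we have $R\ge0$ for $\tau\ge K$ in every case.

Given $\nu$, choose $\tau_a\ge K$, depending only on $\nu$ and the constants, so that $\hat p\le-\nu^2$ for $\tau\ge\tau_a$. Then $\hat V''\ge c_0\hat D+\nu^2\hat V$. In particular $\hat V\ge\frac12c_0\hat D(\tau_a)(\tau-\tau_a)^2$, and (16) gives
$$\hat D\le\Big(\frac{2}{c_0(\tau-\tau_a)^2}+\frac1\nu+\epsilon^{1/3}\delta\Big)\hat V .$$
Since $|\hat p'|\le K$, we have $\tau\ge T/K$ at $t_2$. Take $\nu$ large and then $T_0$ large. Neither choice depends on $\eta$ or $t_1$. ∎

### 6.4 From derivatives of the force to the force

Let $\mathcal K$ be a compact neighbourhood of the segment $\{(\theta_*,\phi_*+c(\theta_*,1)P):0\le P\le P_s+1\}$. On $\mathcal K$, all coefficients are evaluated with $s=1$. We fix constants as follows.

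- Choose $L\ge2$ with $|F^{(i)}|\le L/2-1$ on $\mathcal N$ for $i<k$.
- Choose $K_1\ge\sup_{\mathcal K}|\kappa_0|$ such that $|f_j|\le K_1D_j$ whenever $j\le k$, $D_j\ge1$, $\xi\in\mathcal K$ and $|F^{(i)}|\le L$ for $i<j$.
- Choose $K_2$ with $\alpha\ge\alpha_*-K_2P$ on the segment.
- Fix $T\ge T_0$ with $T>K_1+16^{k+1}+K_2(P_s+1)$.

We then choose $\eta$, $t_1$ and $\epsilon$, in this order.

**Lemma 7.** *There is a time $t_3=t_*+\mathcal O(\sqrt\eta)$ at which $\xi_\epsilon=\xi_*+\mathcal O(\sqrt\eta)$ and $\hat p\le-T$, and at which, with $\iota=1$,*
$$R_0\ge0,\qquad \hat V_0\ge2\hat D_0>0 .$$
*Either $F(t_3)\ge1$ or $\sigma_*<0$. On $[t_1,t_3]$ we have $\xi_\epsilon=\xi_*+\mathcal O(\sqrt\eta)$ and $P-P(t_1)=\mathcal O(\sqrt\eta)$.*

*Proof.* For $k=0$ take $t_3=t_2$. Let $k\ge1$. Call level $j$ *active* if $D_j\ge1$, $R_j\ge0$ and $\hat V_j\ge2\cdot4^j\hat D_j$. Level $k$ is active at $t_2$.

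Suppose that level $j\ge1$ is active, with $|F^{(i)}|\le L/2-1+o(1)$ for $i<j$. Apply Lemma 5 with $\Lambda=4^j$. By (17), $D_{j-1}$, whose derivative is $D_j$, reaches $L$ in a time $\mathcal O(\epsilon^{2/3}\ln\epsilon^{-1})$. Meanwhile $x_{j-1}$ changes by $o(1)$ and $p$ decreases. The only exception is $j=1$, $\iota=-1$, where $F$ reaches zero first. We treat it below.

The equation $V_{j-1}+\epsilon\delta\dot V_{j-1}=\epsilon^2D_j$ and the bound $D_j\ge-L$ show that $V_{j-1}\ge-\mathcal O(\epsilon^2)$ from $t_1$ onwards. Integrate $\dot V_{j-1}=V_j\ge4^j\epsilon^{4/3}\dot D_{j-1}$. When $D_{j-1}=L$, this gives $V_{j-1}\ge\frac124^j\epsilon^{4/3}L$. Also $R_{j-1}=V_j\ge0$. So level $j-1$ is now active. If $\iota=1$, induction proves the lemma.

If $\iota=-1$, the descent ends at level $1$ with $F=0$. At that instant $-y=\epsilon\delta w>0$, and (17) gives
$$b=V_1\ge\epsilon^{2/3}\hat D_1\ge\epsilon^{2/3}\int D_1\,dt\ge c_0\epsilon^{2/3}.$$
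While $F=0$ we have $-K\le\dot b=\sigma\le-c_0$. So $w$ continues to increase for a time much longer than $\epsilon$. The force therefore stays zero, and $y$ reaches $0$ within a time $\epsilon\delta$.

During the ensuing flight, $w$ is initially positive and $\ddot w\le-c_0$. Since $w$ and $b$ start at $\mathcal O(\eta)$, the flight lasts $\mathcal O(\sqrt\eta)$. By strict concavity, it ends with $w<0$ and $b<0$. Let $t_3$ be the landing time. Just after it, now with $\iota=1$, we have $R_0=-b-pF>0$ and $\hat D_0=\epsilon^{1/3}\delta\hat V_0>0$, as required. ∎

### 6.5 Slipping compression and sticking

Put $\Delta P=P-P(t_3)$. Consider the maximal interval after $t_3$ on which
$$v>0,\qquad \Delta P<P_s+1,\qquad t-t_3<\eta,\qquad \hat p<-K_1-16 .$$
On it,
$$\xi_\epsilon=(\theta_*,\phi_*+c(\theta_*,1)\Delta P)+\mathcal O(\sqrt\eta). \tag{19}$$

We apply Lemma 5 at level $0$ with $\Lambda=1$. Its hypothesis $f_0\ge-K_1F$ holds when $F\ge1$. If $F<1$, then $\sigma_*<0$, and (17) up to the present time gives $\Delta P\le\epsilon^{2/3}$. So $\sigma<0$ by (19), and the hypothesis continues to hold.

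By (17), $\Delta P'=\hat D_0\ge\Delta P$, and so $\int\Delta P\,d\tau\le P_s+1$. For small $\eta$, (19) gives $\alpha\ge-K_2\Delta P$. Hence
$$\hat p\le-T+K_2(P_s+1)<-K_1-16 .$$
The condition on $\hat p$ therefore never ends the interval, even if $\alpha$ changes sign.

Neither does the condition on $t$. While $F$ is below a small fixed constant, we have $\ddot V\ge f_0\ge c_0$, so $F\ge c_0(t-t_3)^3/(6\epsilon^2)$. Thus $F$ reaches that constant in a time $\mathcal O(\epsilon^{2/3})$. It then grows exponentially by (17), so the interval has length $o(1)$.

By (19), the interval must end at a time $t_4$ with $v=0$ and $\Delta P=P_s+\mathcal O(\sqrt\eta)$. Thus $\xi_\epsilon(t_4)=(\theta_*,\phi^+)+\mathcal O(\sqrt\eta)$. Since $p_*=0$, we have $w=\mathcal O(\sqrt\eta)$ on $[t_1,t_4]$. By (6), $\Psi(z(t_4))=\mathcal O(\sqrt\eta)$.

It remains to exclude a further jump. Put $u=(v,w)$ and $E=\frac12u\cdot\mathcal W^{-1}u+\Psi(z)$. While the state is bounded, (2) and (6) give
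$$\dot E\le K|u|+(w-\mu|v|)F+\dot\Psi\le K\sqrt E .$$
So $|u|\le K(\eta^{1/4}+t-t_4)$. Equations (1) and (2) also give
$$\dot\phi=g+M^{-1}(J,N)\mathcal W^{-1}\big(\dot u-(a,b)\big).$$
The matrix here depends only on $\theta$. Integration by parts yields $|\phi(t)-\phi(t_4)|\le K(\eta^{1/4}+t-t_4)$, which keeps the state bounded for a fixed time. Letting $\epsilon\to0$ and then $\eta\to0$ proves (11). ∎

## 7 Discussion

In the plane, $p_0<0$ with $v_0>0$ implies $0<B<\mu A$. The conditions $q_+<0<q_-$ assumed in [10] are therefore automatic, and the condition $a\ne0$ is not needed. The function $W$ falls with slope $p_0$ to $-V_m$, where $V_m=|p_0|v_0/(\mu A-B)$. It then rises with slope $S$ while the contact sticks. For the linear law, (8) is piecewise linear and $W(P_e)$ is the velocity $e(\delta,\theta_0)v_0$ of [10].

For $H=h(z)(1+\delta V)_+$, system (8) separates. In either dimension, $P_e$ is the positive root, with $\delta W(P_e)<1$, of
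$$\int_0^{P_e}\frac{W(P)}{1-\delta W(P)}\,dP=0 .$$
The outcome is thus independent of the spring law $h$. In the plane, with $\ell(x)=x-\ln(1+x)$ and $\delta>0$, the outgoing velocity $w^+$ solves
$$\ell(-\delta w^+)=\big(1+S/|p_0|\big)\,\ell(\delta V_m).$$
For $\delta=0$ we get $w^+=V_m\sqrt{1+S/|p_0|}$. The duration does depend on $h$: for the Hertz exponent $r=3/2$ it is of order $\epsilon^{5/6}$.

In three dimensions an IWC need not contain a sticking phase. Take $A=\operatorname{diag}(1,\frac1{100})$, $B=(1,\frac1{10})$, $C=\frac52$, $\mu=3$ and $v_0=(1,0)$. Then $S=\frac12$ and $p_0=-\frac12$. But $|A^{-1}B|>\mu$, so sticking is impossible along (4).

The velocity $\phi^+$ in Theorem 3 is independent of $\delta$. It is also the limit of the planar IWC as $p_0\uparrow0$. An impact starting at the jam could end in slip if the change of velocity drove $p$ back above zero. Section 6.5 shows that this does not happen in the limit. The impact starts only when $p$ is below $-T\epsilon^{2/3}$, with $T$ as large as we like, and it can raise $p$ by at most a fixed multiple of $\epsilon^{2/3}$.

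## 8 Conclusions

For one frictional contact, the inconsistent Painlevé paradox has a unique, dissipative rigid limit for each monotone contact law, in two and three dimensions. It is given by (4) and (8). The same law applies when a spatial motion slips into the paradox nondegenerately. For the damped linear law, planar dynamic jam under the hypotheses of Theorem 3 brings the contact point to rest.

We have not treated integer values of $\varrho$, canard trajectories, planar jam with nonlinear or undamped compliance, or spatial arrivals with $b_*\chi_*=0$. In the indeterminate case we determine the impact when it occurs, but we do not extend the lift-off threshold of [10] to general laws.
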